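\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dis}{\mathit{DIS}}
\newcommand{\head}[1]{\vspace{3mm}\noindent{\bf\boldmath #1}}

\title{Tight Distribution-Sensitive Bounds on\\ Relative Approximations and Range Summaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(\rho,\eps)$-summary of a range space estimates the fraction $\ol X(h)$ of the points of $X$ in any range $h$ with error at most $\eps\max\{\rho,\ol X(h)\}$. For VC-dimension $\lambda$ and disagreement coefficient $\theta$, Tao and Wang gave a summary with $O(\min\{\frac1\rho,\theta\log\frac1\rho\}\cdot\frac{\lambda}{\eps^2}\log\frac1\rho)$ points, and a lower bound of $\Omega(\theta)$ words.

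We prove that the worst-case size of the smallest weighted sample with this guarantee is
\[
\Theta\left(\frac{\lambda\theta}{\eps^2}\cdot\log\Big(1+\theta^{\frac{\lambda-1}{\lambda+1}}\eps^{\frac{2}{\lambda+1}}\Big)\cdot\log\frac{2}{\theta\rho}\right)
\]
for all $\lambda\ge1$, all $2\le\theta\le1/\rho$, and all $\eps$ below an absolute constant. The hidden constants are absolute. The case $\theta=1/\rho$ determines the optimal size of relative $(\rho,\eps)$-approximations.

We then consider arbitrary summaries with $w$-bit words. When $\lambda\ge2\log(w/\eps)$, the same expression is the optimal number of words. When $\lambda$ is fixed and $w$ is large, it is not: the dependence on $1/\eps$ becomes nearly linear. For fixed $\lambda$ we determine the optimal number of bits up to a factor $O(\log(\theta/\eps))$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X$ be a multiset of $n$ points and $\R$ a family of ranges. Write $\R|_X=\{X\cap h\mid h\in\R\}$ and $\ol X(h)=|X\cap h|/|X|$. Given $0<\rho,\eps<1$, a {\em $(\rho,\eps)$-summary} is a structure that returns, for each $h\in\R$, a number $\tau$ with
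\begin{equation}\label{eq:guarantee}
|\ol X(h)-\tau|\le\eps\cdot\max\{\rho,\ol X(h)\}.
\end{equation}
The most common summary is a {\em weighted sample}. It assigns real weights to a subset $Z\subseteq X$ and returns the weight of $Z\cap h$. If $\tau=\ol Z(h)$ satisfies \eqref{eq:guarantee}, then $Z$ is a {\em relative $(\rho,\eps)$-approximation}.

We ask how small a summary can be when $(X,\R|_X)$ has VC-dimension at most $\lambda$ and disagreement coefficient at most $\theta$. The latter parameter, defined in Section~\ref{sec:coeff}, lies in $[1,1/\rho]$. Roughly, it says that the ranges of measure at most $r$ together cover measure $O(\theta r)$.

We write $\log$ for $\log_2$. Hidden constants are absolute unless we say that $\lambda$ is fixed.

\subsection{Previous Results}

\noindent{\bf Relative Approximations.} Li, Long and Srinivasan \cite{lls} (see also \cite{hs,cm}) showed that random sampling gives relative $(\rho,\eps)$-approximations of size $O(\frac{\lambda}{\rho\eps^2}\log\frac2\rho)$. This is tight for random samples, but a carefully chosen subset can be smaller. For fixed $\lambda\ge2$, Matou\v{s}ek's discrepancy bound \cite{mat}, which sharpens \cite{mww}, gives size $O((\rho\eps)^{-2\lambda/(\lambda+1)})$. Better bounds are known when the number of small ranges is further restricted \cite{ezra,deg,hs}.

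\head{Distribution-Sensitive Bounds.} The main theorem of Tao and Wang \cite{tw} gives a summary with $O(\log\frac1\rho)$ integers and
\begin{equation}\label{eq:tw}
O\left(\min\Big\{\frac1\rho,\ \theta\log\frac1\rho\Big\}\cdot\frac{\lambda}{\eps^2}\log\frac1\rho\right)
\end{equation}
points. In active learning, Ailon, Begleiter and Ezra \cite[Section 3]{abe} had sampled separately from the layers between consecutive disagreement regions. Applied to summaries, their argument yields $O(\frac{\lambda\theta}{\eps^2}\log(2\theta)\log\frac2\rho)$ points. Kupavskii and Zhivotovskiy \cite{kz} proved analogous bounds for nets.

\head{Lower Bounds.} Tao and Wang \cite{tw} proved that $\Omega(\theta)$ words are needed. For samples, lower bounds follow from those for nets \cite{kpw,kz}, which do not grow with $1/\eps$, and from those for discrepancy in fixed dimension (e.g., \cite{alex}). For arbitrary summaries with additive error, strong lower bounds are known for rectangles \cite{wy} and for itemsets \cite{lmtu}.

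\subsection{Our Results}

For an integer $\lambda\ge1$, $\theta\ge1$ and $0<\eps<1$, define
\begin{equation}\label{eq:psi}
z=\theta^{\frac{\lambda-1}{\lambda+1}}\eps^{\frac2{\lambda+1}},\qquad
\Psi=\Psi_\lambda(\theta,\eps)=\frac{\lambda\theta}{\eps^2}\log(1+z),\qquad
L=\log\frac{2}{\theta\rho}.
\end{equation}
Since $\eps\le z\le\theta$, we have $\frac{\lambda\theta}{\eps}\le\Psi\le\frac{\lambda\theta}{\eps^2}\log(2\theta)$. When $z=O(1)$, we have $\Psi=\Theta(\lambda(\theta/\eps)^{2\lambda/(\lambda+1)})$. Changing $\theta$ or $\eps$ by a constant factor changes $\Psi$ by at most a constant factor.

\head{The Optimal Sample Size.} We construct a weighted sample with $O(L\Psi)$ points whose weights are described by $O(L)$ integers (Theorem~\ref{thm:main}). As $\theta L\le\min\{\frac2\rho,\theta\log\frac2\rho\}$, this improves \eqref{eq:tw}. We prove a matching lower bound for every $\lambda\ge1$, every $2\le\theta\le1/\rho$, and every $\eps\le\eps_0$, where $\eps_0$ is an absolute constant (Theorem~\ref{thm:lb}).

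In particular, for $\rho\le1/2$ and $\eps\le\eps_0$, the worst-case size of a smallest relative $(\rho,\eps)$-approximation is
\[
\Theta\left(\frac{\lambda}{\rho\eps^2}\log\Big(1+\frac{(\rho\eps)^{2/(\lambda+1)}}{\rho}\Big)\right).
\]
Taking $\rho=1/2$ gives $\Theta(\lambda\,\eps^{-2\lambda/(\lambda+1)})$ for ordinary $\eps$-approximations, uniformly in $\lambda$.

The upper bound also goes beyond what the earlier results give in combination. For fixed $\lambda\ge2$, using the better of \cite{lls} and \cite{mat} on each layer of \cite{abe} leads to the factor $\min\{\log(2\theta),z\}$ where we have $\log(1+z)$. At $z=\log\theta$, for example, we replace $\log\theta$ by $\log\log\theta$.

\head{Arbitrary Summaries.} Suppose that the points come from a universe of size $2^w$, where the word length $w$ is at least a suitable constant times $\log(L\Psi)$. Can a summary of any form use $o(L\Psi)$ words? The answer depends on $\lambda$.
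\begin{itemize}
\item[$-$] If $\lambda\ge2\log(w/\eps)$, it cannot. The optimal space is $\Theta(\frac{\lambda\theta\log\theta}{\eps^2}\log\frac2{\theta\rho})$ words (Theorems~\ref{thm:main} and~\ref{thm:lb}).
\item[$-$] If $\lambda$ is fixed, the optimal space is $L\cdot(\frac{\theta}{\eps}w+\Psi)$ {\em bits}, up to a factor $O(\log\frac\theta\eps)$ (Theorem~\ref{thm:bits}). For $\lambda\ge2$ and long words, this beats weighted samples by a polynomial factor in $1/\eps$.
\end{itemize}
We do not close this last logarithmic gap, nor determine the bit complexity between the two regimes. Our upper bounds concern size only, and we make no claim about construction time. Our lower bounds use ranges built from finite fields, so they do not exclude better bounds for particular families such as halfspaces.

\section{Disagreement Coefficients}\label{sec:coeff}

We use the adaptation in \cite{tw} of Hanneke's definition \cite{han}. For $\R'\subseteq\R$, let $\dis(\R')$ be the set of points lying in some but not all ranges of $\R'$. Let $B(h,r)=\{h'\in\R\mid\ol X(h\triangle h')\le r\}$, where $\triangle$ is symmetric difference. The {\em disagreement coefficient} is
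\[
\theta_X(\rho)=\min_{h\in\R:\ \ol X(h)\le\rho}\ \max\left\{1,\ \sup_{r>\rho}\frac{\ol X(\dis(B(h,r)))}{r}\right\}.
\]
We assume that some range has $\ol X(h)\le\rho$. Otherwise, raising $\rho$ to $\min_h\ol X(h)$ leaves \eqref{eq:guarantee} unchanged. The upper bounds need only one property of the coefficient.

\begin{lemma}\label{lem:cover}
If $\theta\ge\theta_X(\rho)$ and $r\ge\rho$, the ranges $h$ with $\ol X(h)\le r$ together cover at most $3\theta rn$ points of $X$.
\end{lemma}
\begin{proof}
Let $h_0$ attain the minimum above. All these ranges belong to $B(h_0,r+\rho)$, as does $h_0$. So their union lies in $h_0\cup\dis(B(h_0,r+\rho))$, which has measure at most $\rho+\theta(r+\rho)\le3\theta r$.
\end{proof}

\noindent{\bf Standard Tools.} We use the following facts on a range space of VC-dimension at most $\lambda$ with a finite ground set $Y$. Let $0<\delta\le1$.
\begin{itemize}
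\item[F1.] \cite{lls,hs,cm} There is a relative $(\delta,\eps)$-approximation of size $O(\frac{\lambda}{\delta\eps^2}\log\frac2\delta)$.
\item[F2.] \cite{haus} A family of ranges whose pairwise symmetric differences have at least $\delta|Y|$ points has at most $e(\lambda+1)(2e/\delta)^\lambda$ members.
\item[F3.] \cite{hw,kpw} There is a {\em $\delta$-net} of size $O(\frac\lambda\delta\log\frac2\delta)$, that is, a subset of $Y$ meeting every range with at least $\delta|Y|$ points.
\item[F4.] (Sauer--Shelah) The ranges have at most $\sum_{j\le\lambda}\binom mj$ traces on $m$ points. Consequently, their symmetric differences have VC-dimension $O(\lambda)$.
\item[F5.] \cite{ass} The dual range space has VC-dimension less than $2^{\lambda+1}$.
\end{itemize}

\section{Relative Approximations of Optimal Size}\label{sec:rel}

This section finds a relative $(1/\theta,\eps)$-approximation of size $O(\Psi)$ for any $\theta\ge1$ and any range space of VC-dimension at most $\lambda$. The plan is to give all points the same fractional weight and round the weights to $0$ or $1$.

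The usual partial coloring lemma \cite{lm} rounds half of the coordinates at a time. On small ranges the errors of successive rounds need not decrease, which costs extra logarithmic factors. We instead round almost all coordinates in a single step.

\subsection{A Rounding Lemma}

For $x\in[0,1]^Y$ and $S\subseteq Y$, write $x(S)=\sum_{v\in S}x_v$. Call $v$ {\em fractional} if $0<x_v<1$. The potential in the next proof borrows the exponential weights of \cite{lrr} and the energy term of \cite{bg,blv}. Rounding with Bernstein-type error bounds also appears in \cite{ban}.

\begin{lemma}\label{lem:round}
Let $y\in[0,1]^Y$ and $S_1,\dots,S_m\subseteq Y$. For each $j$, take $a_j\ge0$ and $k_j>0$ with $y(S_j)\le k_j$, and put $\Delta_j=4\sqrt{a_jk_j}+8a_j$. There is an $x\in[0,1]^Y$ with at most $4\sum_je^{-a_j}$ fractional coordinates such that $|x(S_j)-y(S_j)|\le\Delta_j$ for all $j$.
\end{lemma}
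\begin{proof}
Let $P$ be the polytope of all $x\in[0,1]^Y$ satisfying these inequalities. Put $\beta_j=\min\{\frac14,\frac12\sqrt{a_j/k_j}\}$ and
\[
\phi_{j,\pm}(x)=\exp\Big(\pm\beta_j\big(x(S_j)-y(S_j)\big)-\beta_j\Delta_j+4\beta_j^2\sum_{v\in S_j}x_v(1-x_v)\Big).
\]
We have $\beta_j\Delta_j\ge2a_j$ and $4\beta_j^2k_j\le a_j$, so $\phi_{j,\pm}(y)\le e^{-a_j}$. Let $E=2\sum_je^{-a_j}$, and choose $\eta>0$ with $E+\eta|Y|<\lfloor E\rfloor+1$. Let $x$ minimize
\[
\Phi(x)=\sum_{j,\pm}\phi_{j,\pm}(x)+\eta\sum_{v\in Y}x_v(1-x_v)
\]
over $P$, and let $f$ be its number of fractional coordinates. We may assume $f>0$.

Call $j$ {\em tight} if $|x(S_j)-y(S_j)|=\Delta_j$. A tight $j$ contributes at least $1$ to $\Phi(x)$, and $\Phi(x)\le\Phi(y)<\lfloor E\rfloor+1$. Hence at most $E$ indices are tight. Let $K$ be the space of vectors that are supported on the fractional coordinates and sum to zero on every tight $S_j$. Then $\dim K\ge f-E$. Small moves from $x$ along $K$ stay in $P$, so the Hessian of $\Phi$ at $x$ is positive semidefinite on $K$.

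On the fractional coordinates this Hessian equals $G-D$, where
\[
G=\sum_{j,\pm}\phi_{j,\pm}(x)\,g_{j,\pm}g_{j,\pm}^{\mathsf T},\qquad
D_{vv}=2\eta+8\sum_{j:\,v\in S_j}\sum_\pm\beta_j^2\phi_{j,\pm}(x).
\]
Here $D$ is diagonal and $g_{j,\pm}$ is the gradient of $\ln\phi_{j,\pm}$. This gradient vanishes outside $S_j$, and its entries have absolute value at most $\beta_j+4\beta_j^2\le2\beta_j$. Thus $G_{vv}\le D_{vv}/2$.

The matrix $D^{-1/2}GD^{-1/2}$ is therefore positive semidefinite with trace at most $f/2$. Its quadratic form is at least $1$ on every unit vector of $D^{1/2}K$, so its trace is at least $\dim K$. This gives $f-E\le f/2$, that is, $f\le2E$.
\end{proof}

We combine Lemma~\ref{lem:round} with Matou\v{s}ek's chaining \cite{mat}, stopping each chain at the scale of its range as in \cite{ezra}.

\begin{lemma}\label{lem:chain}
Let $(Y,\R|_Y)$ have $N\ge1$ points and VC-dimension at most $\lambda$. Let $0<p\le1$, $y\in[0,p]^Y$ and $u\ge1/2$. There is an $x\in[0,1]^Y$ with at most $u^\lambda$ fractional coordinates such that, whenever $h\in\R|_Y\cup\{Y\}$, $0<\alpha\le1$ and $|h|\le\alpha N$,
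\[
|x(h)-y(h)|=O\left(\sqrt{\lambda\alpha pN\log\Big(1+\frac1{\alpha u}\Big)}+\lambda\log^2(2N)\right).
\]
\end{lemma}
\begin{proof}
The proof is in Appendix~\ref{app:chain}.
\end{proof}

\subsection{Construction}

The case $\lambda=1$ is treated in Appendix~\ref{app:one}, so let $\lambda\ge2$. Put $s=A\Psi$ for a large absolute constant $A$.
\begin{enumerate}
\item Using F1, take a relative $(1/\theta,\eps)$-approximation $Y$ of $X$ with $N=O(\frac{\lambda\theta}{\eps^2}\log(2\theta))$ points. If $z\ge\theta^{1/6}/2$ or $N\le s$, return $Y$.
\item Apply Lemma~\ref{lem:chain} with $y_v=p=s/N$ for all $v$, and $u=\theta/\max\{z,z^3\}$.
\item While there are $f\ge1$ fractional coordinates, apply Lemma~\ref{lem:chain} to these coordinates alone, with $p=1$ and with $(f/2)^{1/\lambda}$ in place of $u$.
\item Return the set $Z$ of points whose coordinate is $1$.
\end{enumerate}

\subsection{Analysis}

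If $z\ge\theta^{1/6}/2$, then $\log(2\theta)=O(\log(1+z))$. So a set returned in Step 1 has size $O(\Psi)$.

Otherwise $\theta^{1/3}\eps^{2/(\lambda+1)}\le z<\theta^{1/6}/2$. This gives $u\ge1$, as Step 2 requires. It also gives $\eps^{-2/(\lambda+1)}>2\theta^{1/6}$, and hence $\lambda<2\log\frac1\eps$ and $\theta<\eps^{-4}$. Therefore $\log(2N)=O(\log\frac1\eps)$. Since $\log(1+z)\ge\min\{1,z\}\ge\eps^{2/3}$, we obtain
\begin{equation}\label{eq:lower-order}
\lambda\log^3(2N)=O(\lambda\eps^{-1/3})=O\Big(\frac{\lambda\log(1+z)}{\eps}\Big)=O\Big(\frac{\eps s}{A\theta}\Big).
\end{equation}
Lemma~\ref{lem:chain} is used $O(\log(2N))$ times, so \eqref{eq:lower-order} bounds the sum of all its second error terms.

For the first error terms, fix $h\in\R|_Y\cup\{Y\}$ and let $\alpha=\max\{1/\theta,\ol Y(h)\}$. In Step 2 we have $1+\frac1{\alpha u}\le(1+z)^3$, so the term is
\[
O\big(\sqrt{\lambda\alpha s\log(1+z)}\big)=O\big(\eps s\sqrt{\alpha/(A\theta)}\big)=O\big(\eps\alpha s/\sqrt A\big).
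\]
A round of Step 3 contributes $O(\sqrt\lambda\,f^{(\lambda-1)/(2\lambda)})$. Initially $f\le u^\lambda$, each round at least halves $f$, and the exponent is at least $1/4$. The total is thus $O(\sqrt\lambda\,u^{(\lambda-1)/2})$. From $\theta^{\lambda-1}=z^{\lambda+1}/\eps^2$ and $\lambda\ge2$,
\[
u^{(\lambda-1)/2}=\frac{z^{(\lambda+1)/2}}{\eps\cdot\max\{z,z^3\}^{(\lambda-1)/2}}\le\frac{\min\{1,z\}}{\eps}\le\frac{\log(1+z)}{\eps}.
\]
So Step 3 contributes $O(\eps s/(A\theta))$.

For large $A$, we conclude that $\big||Z\cap h|-s\ol Y(h)\big|\le\eps\alpha s/4$. Taking $h=Y$ gives $\big||Z|-s\big|\le\eps s/4$. Hence $|Z|=O(\Psi)$ and
\[
|\ol Z(h)-\ol Y(h)|\le\frac{\eps\alpha s/4+\eps s\,\ol Y(h)/4}{3s/4}\le\eps\alpha .
\]
Step 1 ensures $\alpha\le2\max\{1/\theta,\ol X(h)\}$, so $Z$ is a relative $(1/\theta,3\eps)$-approximation of $X$. Replacing $\eps$ by $\eps/3$ proves:

\begin{theorem}\label{thm:rel}
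For any $\theta\ge1$ and $0<\eps<1$, every range space of VC-dimension at most $\lambda$ has a relative $(1/\theta,\eps)$-approximation of size $O(\Psi_\lambda(\theta,\eps))$.
\end{theorem}

\section{Optimal Weighted Samples from Disagreement Coefficients}\label{sec:summary}

Let $\theta_X(\rho)\le\theta\le1/\rho$. We cut $X$ into layers, following \cite{abe}, and apply Theorem~\ref{thm:rel} to each layer.

\subsection{Construction}

Put $t=\lceil\log\frac1{\theta\rho}\rceil$ and $r_i=2^i\rho$. For $0\le i<t$, let $X_i$ consist of the points of $X$ covered by some range $h$ with $\ol X(h)\le r_i$. Put $X_{-1}=\emptyset$ and $X_t=X$. The {\em layers} are the nonempty sets among $Y_i=X_i\setminus X_{i-1}$, $0\le i\le t$.

For each layer, store $|Y_i|$ and a relative $(\frac1{3\theta},\frac\eps5)$-approximation $Z_i$ of $Y_i$ from Theorem~\ref{thm:rel}. Given $h$, return
\[
\tau=\sum_i\frac{|Y_i|}{n}\cdot\ol{Z_i}(h).
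\]

\subsection{Analysis}

We have $|Y_i|\le3\theta r_in$. For $i<t$ this is Lemma~\ref{lem:cover}, and for $i=t$ it follows from $\theta r_t\ge1$. If $h$ meets $Y_i$ and $i\ge1$, then $\ol X(h)>r_{i-1}$. Summing a geometric series gives
\begin{equation}\label{eq:geo}
\sum_{i:\ h\cap Y_i\ne\emptyset}r_i\le4\max\{\rho,\ol X(h)\}.
\end{equation}
A layer missed by $h$ causes no error. Any other layer causes error at most
\[
\frac{|Y_i|}n\cdot\frac\eps5\max\Big\{\frac1{3\theta},\ol{Y_i}(h)\Big\}\le\frac\eps5\Big(r_i+\frac{|Y_i\cap h|}n\Big).
\]
By \eqref{eq:geo}, these errors add up to at most $\eps\max\{\rho,\ol X(h)\}$. There are at most $t+1\le2L$ layers, each contributing $O(\Psi)$ points. We have proved:

\begin{theorem}\label{thm:main}
Let $(X,\R|_X)$ have VC-dimension at most $\lambda$, let $0<\rho,\eps<1$, and let $\theta_X(\rho)\le\theta\le1/\rho$. There is a $(\rho,\eps)$-summary that is a weighted sample, and keeps $O(\log\frac2{\theta\rho})$ integers and
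\[
O\left(\frac{\lambda\theta}{\eps^2}\cdot\log\Big(1+\theta^{\frac{\lambda-1}{\lambda+1}}\eps^{\frac{2}{\lambda+1}}\Big)\cdot\log\frac{2}{\theta\rho}\right)
\]
points of $X$.
\end{theorem}

\noindent{\bf Remark (Short Integers).} Rounding $|Y_i|/n$ down to a multiple of $\eps r_i/16$ changes $\tau$ by at most $\frac\eps4\max\{\rho,\ol X(h)\}$, by \eqref{eq:geo}. So if the summary is built for $\eps/2$, then $O(\log\frac{2\theta}\eps)$ bits suffice for the weight of each layer, whatever $n$ is.

\section{A Matching Lower Bound}\label{sec:lb}

Fix a finite universe $U$ and a family $\R$ of subsets of $U$. An {\em input} is a multiset $X$ over $U$ with $\theta_X(\rho)\le\theta$. An {\em encoding} assigns to each input a description from which estimates obeying \eqref{eq:guarantee} can be decoded. The decoder knows $U$, $\R$ and the parameters, and is otherwise arbitrary.

\begin{theorem}\label{thm:lb}
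There are absolute constants $\eps_0,c_0>0$ such that the following hold for all integers $\lambda\ge1$, all $2\le\theta\le1/\rho$ and all $0<\eps\le\eps_0$.
\begin{itemize}
\item[(i)] There is a range space $(U,\R)$ of VC-dimension at most $\lambda$, with $|U|=O(L\Psi)$, for which every encoding uses $\Omega(L\Psi)$ bits on some input.
\item[(ii)] For some input over this range space, every weighted sample obeying \eqref{eq:guarantee} has $\Omega(L\Psi)$ points, even if arbitrary real weights are allowed.
\item[(iii)] If $w\ge c_0\log(L\Psi)$ and $\lambda\ge2\log(w/\eps)$, there is a range space $(U,\R)$ of VC-dimension at most $\lambda$, with $|U|\le2^w$, for which every encoding uses $\Omega(L\Psi w)$ bits on some input.
\end{itemize}
\end{theorem}

Part (ii) with $\theta=1/\rho$ shows that Theorem~\ref{thm:rel} is tight as well. The core of the proof is a construction for a single scale. For a finite indexed family $\cH$ of sets and a set $W$, let $\nu_W=(|W\cap h|)_{h\in\cH}\in\mathbb R^{\cH}$.

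\begin{lemma}\label{lem:block}
There are absolute constants $c,C,\eps_1>0$ with the following property. For $\lambda\ge1$, $\theta\ge2$ and $\eps\le\eps_1$, there are a set $V$ of $N=\Theta(\Psi_\lambda(\theta,\eps))$ elements, families $\cH$ and $\W$ of subsets of $V$ with $|\W|\ge2^{cN}$, and a seminorm $\|\cdot\|$ on $\mathbb R^{\cH}$ such that:
\begin{itemize}
\item[(a)] If a nonempty $T\subseteq V$ lies in a member of $\cH$, then there is a $T_0\subseteq T$ with $1\le|T_0|\le\lambda$ such that every member containing $T_0$ contains $T$.
\item[(b)] $\|\nu_W\|\le C$ and $\|\nu_W-\nu_{W'}\|\ge3$ for all distinct $W,W'\in\W$.
\item[(c)] If $|\xi(h)|\le\eps(4N/\theta+|h|)$ for all $h\in\cH$, then $\|\xi\|\le1$.
\end{itemize}
\end{lemma}
\begin{proof}
The proof is in Appendix~\ref{app:block}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:lb}.} We place copies of the construction at geometrically growing scales, as \cite{kz} does for nets. Labels on the points allow several copies to share one scale; \cite{lmtu} uses a similar amplification.

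Rounding $\theta$ down changes $L\Psi$ by a constant factor, so assume that $\theta$ is an integer. Fix an integer $0\le b<\lambda$ and put $k=2^b$. Apply Lemma~\ref{lem:block} with $\lambda-b$ in place of $\lambda$. Let $t=1+\lfloor\log_4\frac1{\theta\rho}\rfloor=\Theta(L)$.

For each {\em scale} $0\le i<t$, the universe has an {\em anchor} $o_i$ and the points $(i,v,\ell)$ with $v\in V$ and $\ell\in\{0,1\}^k$. The ranges are $\emptyset$ and
\[
R_{i,h,j}=\{o_i\}\cup\{(i,v,\ell)\mid v\in h,\ \ell_j=1\}\qquad(h\in\cH,\ 1\le j\le k).
\]
Each choice of sets $W_{i,j}\in\W$ defines a multiset $X$. It has $4^i\cdot4N$ copies of $o_i$. For each $v\in V$, it has $4^i\theta$ copies of $(i,v,\ell)$, where $\ell_j=1$ exactly when $v\in W_{i,j}$. All these multisets have the same size $n$.

\head{VC-Dimension.} Let $T$ be shattered, with $|T|\ge2$. It lies in a single range, and hence in a single scale $i$. It does not contain $o_i$, because every range meeting scale $i$ contains $o_i$. By (a), there is a $T_0\subseteq T$ with $1\le|T_0|\le\lambda-b$ such that any $h\in\cH$ containing the $V$-coordinates of $T_0$ contains those of $T$. If a range contains $T_0$, its trace on $T$ is therefore determined by $j$. This gives $2^{|T|-|T_0|}\le k$, so $|T|\le\lambda$.

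\head{Disagreement Coefficient.} As $\theta\ge2$, the scales $0,\dots,i$ hold at most
\begin{equation}\label{eq:mass}
\tfrac43\cdot4^i(4+\theta)N\le\theta\cdot4^i\cdot4N
\end{equation}
points of $X$. If $i$ is the largest scale of a nonempty range in $B(\emptyset,r)$, then $rn\ge4^i\cdot4N$. So $\ol X(\dis(B(\emptyset,r)))\le\theta r$, and $\theta_X(\rho)\le\theta$. Taking $i=t-1$ in \eqref{eq:mass} also gives $\rho n\le4N$. Thus every nonempty range has measure at least $\rho$.

\head{Parts (i) and (iii).} We have $|X\cap R_{i,h,j}|=4^i\theta\,(4N/\theta+|W_{i,j}\cap h|)$. Given estimates $\tau$ obeying \eqref{eq:guarantee}, put
\[
\hat\nu_{i,j}(h)=\frac{n\cdot\tau(R_{i,h,j})}{4^i\theta}-\frac{4N}\theta .
\]
By (c), $\|\hat\nu_{i,j}-\nu_{W_{i,j}}\|\le1$. By (b), the estimates determine every $W_{i,j}$. An encoding must therefore distinguish $2^{cNkt}$ inputs, which takes $\Omega(Nkt)$ bits. The universe has $t(1+N2^k)$ points, so $b=0$ proves (i).

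For (iii), choose $b$ with $w/4<k\le w/2$. Then $\lambda-b\ge\lambda/2\ge\log\frac1\eps\ge2$. In both dimensions $\lambda-b$ and $\lambda$, the value of $z$ lies between $\theta^{1/3}/4$ and $\theta$. Hence $N$ and $\Psi$ are both $\Theta(\lambda\theta\eps^{-2}\log\theta)$. For large $c_0$ the universe has at most $2^w$ points, and (iii) follows.

\head{Part (ii).} Let $b=0$, and let $\delta>0$ be a small constant. For $S\subseteq V$, let $E_S\subseteq\mathbb R^{\cH}$ be spanned by the all-ones vector and the vectors $\nu_{\{v\}}$, $v\in S$. Call $W\in\W$ {\em easy} if $\nu_W$ is within distance $1$ of a vector of $E_S$ for some $S$ with $|S|\le\delta N$.

Fix $S$, and pick one such vector for each $W$ that is easy through $S$. By (b), these vectors have seminorm at most $C+1$ and pairwise distances at least $1$. Comparing volumes in $E_S$ modulo the kernel of the seminorm shows that there are at most $(2C+3)^{\delta N+1}$ of them. So the number of easy sets is at most
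\[
(e/\delta)^{\delta N}(2C+3)^{\delta N+1}.
\]
This is less than $2^{cN}$ if $\delta$ is small and $N$ is large. The latter holds for small $\eps_0$, since $N=\Omega(1/\eps)$.

Choose a $W$ that is not easy, and set $W_{i,1}=W$ for all $i$. For a weighted sample, $\hat\nu_{i,1}$ lies in $E_S$, where $S$ is the set of $V$-coordinates of the sample points in scale $i$. So the sample needs more than $\delta N$ points in each of the $t$ scales. \qed

\section{Summaries Smaller than Samples}\label{sec:bits}

The hypothesis on $\lambda$ in Theorem~\ref{thm:lb}(iii) cannot be dropped. The reason is that only a few sample points need to be stored exactly. The others can be described by how they lie relative to a short list of ranges. Moran and Yehudayoff \cite{my} use the dual VC-dimension for a related purpose in sample compression.

\begin{theorem}\label{thm:bits}
Let $(U,\R)$ have VC-dimension at most $\lambda$, with $|U|\le2^w$, and let $1\le\theta\le1/\rho$. There is an encoding that keeps $O(L\frac{\lambda\theta}\eps\log\frac{2\theta}\eps)$ points of $X$ and $O(\lambda2^\lambda L\Psi\log\frac{2\theta}\eps)$ further bits. For fixed $\lambda$, its length in bits is
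\[
O\Big(L\Big(\frac\theta\eps w+\Psi\Big)\log\frac{2\theta}\eps\Big).
\]
Conversely, if $\theta\ge2$, $\eps\le\eps_0$ and $w\ge c_0\log(L\Psi)$, some such range space requires $\Omega(L(\frac\theta\eps w+\Psi))$ bits.
\end{theorem}
\begin{proof}
Fix an order on $\R^+=\R\cup\{\emptyset\}$ with $\emptyset$ first. Build the sets $Z_i$ of Section~\ref{sec:summary} for error $\eps/2$, and round the layer weights as in the remark there. Put $\delta=\eps/(48\theta)$. By F3 and F4, there is a $\delta$-net $Q_i\subseteq Z_i$ of size $O(\frac\lambda\delta\log\frac1\delta)$ for the symmetric differences of members of $\R^+$. Store $Q_i$.

The {\em representative} $h^{(i)}$ of a range $h$ is the first member of $\R^+$ with the same trace on $Q_i$. The net property gives $|\ol{Z_i}(h)-\ol{Z_i}(h^{(i)})|<\delta$. By F4, there are $M\le(1/\delta)^{O(\lambda)}$ representatives. Call two points of $U$ equivalent if they lie in the same representatives. By F4 and F5, there are at most $(M+1)^{2^{\lambda+1}}$ classes, and the decoder can list them from $Q_i$. Store $|Z_i|$ and the class of each point of $Z_i$, using $O(\lambda2^\lambda\log\frac1\delta)$ bits per point.

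The decoder can now compute $\ol{Z_i}(h^{(i)})$, which it uses in place of $\ol{Z_i}(h)$. If $h$ misses $Y_i$, then $h^{(i)}=\emptyset$ and no error arises. Otherwise the additional error, including that of the rounded weight, is at most $3\theta r_i\delta+\eps r_i/16=\eps r_i/8$. By \eqref{eq:geo}, the guarantee \eqref{eq:guarantee} holds.

For the converse, Theorem~\ref{thm:lb}(i) gives $\Omega(L\Psi)$ bits. For the other term, keep the scales, anchors and multiplicities of Section~\ref{sec:lb}, with $|V|=N=\lfloor\theta/(24\eps)\rfloor$ and labels of $\lfloor w/2\rfloor$ bits. The universe has at most $2^w$ points. Take as ranges $\emptyset$ and all pairs $\{o_i,(i,v,\ell)\}$; these have VC-dimension $1$. An input chooses one label for each $(i,v)$, and \eqref{eq:mass} again gives $\theta_X(\rho)\le\theta$ and $\rho n\le4N$. In units of $4^i\theta$ points, a pair has count $4N/\theta+1$ if its label was chosen and $4N/\theta$ otherwise. The permitted error is at most $\eps(4N/\theta+1)<1/2$. So the estimates determine all $tN$ labels, which takes $\Omega(L\frac\theta\eps w)$ bits.
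\end{proof}

\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{lem:chain}}\label{app:chain}

Let $\mathcal F=\R|_Y\cup\{Y\}$ and $J=\lceil\log N\rceil$. For $0\le j\le J$, let $P_j$ be a maximal subfamily of $\mathcal F$ whose pairwise symmetric differences have at least $2^{-j}N$ points. Then $P_J=\mathcal F$. By F2,
\[
|P_j|\le1+e(\lambda+1)(2e\cdot2^j)^\lambda\le(32\cdot2^j)^\lambda .
\]
By maximality, each $g\in P_j$ with $j\ge1$ has a parent $\pi(g)\in P_{j-1}$ with $|g\triangle\pi(g)|<2^{1-j}N$.

The {\em sets of level $j$} are the members of $P_j$ with at most $3\cdot2^{-j}N$ points and, for $j\ge1$, the sets $g\setminus\pi(g)$ and $\pi(g)\setminus g$ with $g\in P_j$. There are at most $3|P_j|$ of them. Apply Lemma~\ref{lem:round} to the sets of all levels, giving each set of level $j$ the parameters
\[
k_j=3p\,2^{-j}N,\qquad a_j=2\lambda\ln^+\zeta_j,\qquad\text{where }\zeta_j=1536\cdot2^j/u
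\]
and $\ln^+\zeta=\max\{0,\ln\zeta\}$. Since $32\cdot2^j=u\zeta_j/48$, the number of fractional coordinates is at most
\[
12\sum_j\Big(\frac{u\zeta_j}{48}\Big)^\lambda\min\{1,\zeta_j^{-2\lambda}\}\le\frac{u^\lambda}4\sum_j\min\{\zeta_j,1/\zeta_j\}\le u^\lambda .
\]

Now let $h\in\mathcal F$ be nonempty with $|h|\le\alpha N$, and put $j_0=\lfloor\log\frac1\alpha\rfloor\le J$. Following parents gives a chain $h=g_J,g_{J-1},\dots,g_{j_0}$, with
\[
|g_{j_0}|\le|h|+\sum_{j>j_0}2^{1-j}N\le3\cdot2^{-j_0}N .
\]
The indicator of $h$ is thus a signed sum of the indicators of at most two sets from each level $j\ge j_0$. Hence
\[
|x(h)-y(h)|\le8\sum_{j=j_0}^J\sqrt{a_jk_j}+16\sum_{j=j_0}^Ja_j .
\]
The second sum is $O(\lambda\log^2(2N))$, because $u\ge1/2$. With $\zeta=\zeta_{j_0}$, the first sum is at most
\[
O\big(\sqrt{\lambda\alpha pN}\big)\cdot\sum_{i\ge0}\sqrt{2^{-i}\ln^+(2^i\zeta)} .
\]
If $\zeta\ge1$, then $\ln(2^i\zeta)\le(i+1)\ln(1+\zeta)$. If $\zeta<1$, the terms vanish until $2^{-i}<\zeta$, and the series is $O(\sqrt\zeta)$. In both cases the series is $O(\sqrt{\log(1+\zeta)})$. Finally, $\zeta\le1536/(\alpha u)$ gives $\log(1+\zeta)=O(\log(1+\frac1{\alpha u}))$. \qed

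\section{Proof of Theorem~\ref{thm:rel} for $\lambda=1$}\label{app:one}

Here $\Psi=\Theta(\theta/\eps)$. Put $s=20\theta/\eps$. If $n\le s$, take $X$ itself. Otherwise let $b=\lfloor n/s\rfloor$, so that $s\le n/b\le2s$.

Fix $h_0\in\R$. For $v\in X$, let $A_v=\{h\in\R|_X\mid v\in h\triangle h_0\}$. Any two sets $A_v,A_{v'}$ are nested or disjoint, since otherwise $\{v,v'\}$ would be shattered.

Treat $W=X\cap h_0$ and $W=X\setminus h_0$ separately. List $W$ by nonincreasing $|A_v|$. The {\em depth} of $v$ is the number of points $v'$ in the list, up to and including $v$, with $A_{v'}\supseteq A_v$. For any range $h$, the points of $W\cap(h\triangle h_0)$ have nested sets $A_v$, so their depths in list order are $1,2,3,\dots$.

Split $W$ by depth modulo $b$. Some residue class has at most $|W|/b$ points, and some class has at least $|W|/b$. Cut the list at some position, and select the first class before the cut and the second class after it. Moving the cut one step changes the number selected by at most $1$. So we can choose the cut to make this number within $1$ of $|W|/b$.

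Let $Z$ be the union of the two selections, and put $d(S)=|Z\cap S|-|S|/b$. For both choices of $W$ we have $|d(W)|\le1$. We also have $|d(W\cap(h\triangle h_0))|\le2$, because the depths on each side of the cut are consecutive. Hence $|d(X)|\le2$ and $|d(X\cap h)|\le5$. It follows that $|Z|=O(s)$ and
\[
|\ol Z(h)-\ol X(h)|=\frac{|d(X\cap h)-d(X)\ol X(h)|}{|Z|}\le\frac7{s-2}\le\frac\eps\theta ,
\]
as required. \qed

\section{Proof of Lemma~\ref{lem:block}}\label{app:block}

For $\lambda=1$, take $N=\lfloor\theta/(24\eps)\rfloor$. Let $\cH$ consist of the singletons, let $\W$ consist of all subsets of $V$, and put $\|\xi\|=3\max_h|\xi(h)|$. Properties (a)--(c) are immediate for $\eps\le1/6$.

Let $\lambda\ge2$. We form many signed sums of hyperplanes over a finite field. Each sum biases a random point set towards its positive hyperplanes, and also serves as a test that detects this bias.

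\head{Parameters.} Put $\kappa=(\theta/\eps)^{2/(\lambda+1)}$, so that $z=\theta/\kappa$. Let $q$ be a power of two with $2(\theta+\kappa)\le q<4(\theta+\kappa)$. Define
\[
\gamma=2^{-50},\qquad m=q^\lambda/2,\qquad s=\Big\lfloor\frac{\gamma\theta^2}{q\eps^2}\Big\rfloor,\qquad\sigma=\sqrt{2s/q}.
\]
Since $\kappa\le(\theta/\eps)^{2/3}$, we have $q\le8\eps^{1/3}\cdot\theta/\eps$. So $s\ge q$ and $\sigma\ge1$ once $\eps_1$ is small. Moreover,
\[
\frac m{4s}\ge\Big(\frac q\kappa\Big)^{\lambda+1}\ge(2+2z)^{\lambda+1},\qquad s\ge\frac{\gamma\theta}{8\eps^2}\cdot\frac z{1+z}.
\]
As $\frac z{1+z}\log(2+2z)\ge\frac13\log(1+z)$, these imply
\begin{equation}\label{eq:entropy}
s\log\frac m{4s}=\Omega(\Psi).
\end{equation}

\head{Signed Sums of Hyperplanes.} Give $\mathbb F_q^\lambda$ the uniform probability measure. By a {\em hyperplane} we mean the graph of an affine function $\mathbb F_q^{\lambda-1}\to\mathbb F_q$. The hyperplanes form $q^{\lambda-1}$ parallel classes of size $q$. Pair them up within each class to get $m$ pairs $(h_i,h_i')$, and put $\varphi_i=\mathbf 1_{h_i}-\mathbf 1_{h_i'}$.

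Distinct parallel hyperplanes are disjoint, and nonparallel ones meet in measure $1/q^2$. Hence the $\varphi_i$ are orthogonal, with $\|\varphi_i\|_2^2=2/q$. Each point lies in the support of exactly $2m/q$ of them.

For $a\in\{-1,0,1\}^m$ with exactly $s$ nonzero entries, let $f_a=\sum_ia_i\varphi_i$. Then $\|f_a\|_2=\sigma$. Choose such an $a$ uniformly at random. Its signs are independent, $\E a_i^2=s/m$, and $\E a_i^2a_j^2\le(s/m)^2$ for $i\ne j$. So at every point $x$,
\[
\E f_a(x)^4\le\sigma^2+3\sigma^4\le4\sigma^4 .
\]
Thus at least half of the vectors $a$ satisfy $\|f_a\|_4^4\le8\sigma^4$.

The support of a random $a$ shares at least $s/2$ indices with a given support with probability at most $2^s(s/m)^{s/2}=(4s/m)^{s/2}$. A greedy choice therefore gives at least $\frac12(m/4s)^{s/2}$ vectors with $\|f_a\|_4^4\le8\sigma^4$ whose supports pairwise share fewer than $s/2$ indices. By \eqref{eq:entropy}, we can keep a set $\mathcal A$ of $M\ge2$ of them with $\log M=\Theta(\Psi)$.

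For distinct $a,b\in\mathcal A$, orthogonality gives $\|f_a-f_b\|_2\ge\sigma$, while $\|f_a-f_b\|_4^4\le128\sigma^4$. By the Paley--Zygmund inequality, $|f_a-f_b|\ge\sigma/2$ on a set of measure at least $\frac9{16\cdot128}>2^{-8}$. By Chebyshev's inequality, $|f_a|>32\sigma$ on a set of measure at most $2^{-10}$, and likewise for $f_b$. Hence, on a set of measure at least $2^{-9}$,
\begin{equation}\label{eq:apart}
|f_a-f_b|\ge\sigma/2\qquad\text{and}\qquad f_a,f_b\in[-32\sigma,32\sigma].
\end{equation}

\head{The Point Sets.} Let $N=\lceil2^{21}\ln M\rceil$ and $V=\{1,\dots,N\}$. For each $v\in V$, draw independently a uniform point $x_v\in\mathbb F_q^\lambda$ and a uniform threshold $\tau_v\in[-32\sigma,32\sigma]$. Each hyperplane $h$ defines a set $\{v\mid x_v\in h\}$, which we also denote by $h$. These sets form $\cH$. Property (a) holds because any subset of a hyperplane has an affine basis of at most $\lambda$ points. Define
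\[
W_a=\{v\in V\mid f_a(x_v)>\tau_v\}.
\]
For distinct $a,b\in\mathcal A$, consider the sum
\begin{equation}\label{eq:sep}
\sum_{v\in V}\big(\mathbf 1_{W_a}(v)-\mathbf 1_{W_b}(v)\big)\big(f_a(x_v)-f_b(x_v)\big).
\end{equation}
Its terms are independent and nonnegative. By \eqref{eq:apart}, each is at least $\sigma/2$ with probability at least $2^{-9}/128=2^{-16}$. By a Chernoff bound, the sum is at least $2^{-18}\sigma N$, except with probability $\exp(-2^{-19}N)\le M^{-4}$. So this holds for all pairs with probability greater than $1/2$.

Call $a\in\mathcal A$ {\em good} if
\begin{equation}\label{eq:good}
\sum_{v\in V}|f_a(x_v)|\le8\sigma N\qquad\text{and}\qquad\sum_{i:\,a_i\ne0}\big(|h_i|+|h_i'|\big)\le\frac{16sN}q ,
\end{equation}
where sizes are counted in $V$. By Markov's inequality, each condition fails with probability at most $1/8$. So with probability at least $1/2$, at least half of $\mathcal A$ is good. Fix an outcome in which this event and the bounds on \eqref{eq:sep} all hold. Let $\W=\{W_a\mid a\text{ is good}\}$. These sets are distinct by \eqref{eq:sep}, so $|\W|\ge M/2=2^{\Omega(N)}$ for small $\eps_1$.

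\head{The Seminorm.} For $\xi\in\mathbb R^{\cH}$, define
\[
T_a(\xi)=\sum_ia_i\big(\xi(h_i)-\xi(h_i')\big),\qquad\|\xi\|=\frac{3\cdot2^{19}}{\sigma N}\max_{a\text{ good}}|T_a(\xi)| .
\]
Then $T_a(\nu_W)=\sum_{v\in W}f_a(x_v)$. The first condition in \eqref{eq:good} gives $\|\nu_W\|\le3\cdot2^{22}$. For $\xi=\nu_{W_a}-\nu_{W_b}$, the sum \eqref{eq:sep} equals $T_a(\xi)-T_b(\xi)$. One of these two terms has absolute value at least $2^{-19}\sigma N$, so $\|\xi\|\ge3$ when $a$ and $b$ are good. This proves (b).

Finally, let $\xi$ be as in (c), and let $a$ be good. The second condition in \eqref{eq:good} and $q\ge2\theta$ give
\[
|T_a(\xi)|\le\eps\Big(\frac{8sN}\theta+\frac{16sN}q\Big)\le\frac{16\eps sN}\theta=16\sigma N\cdot\frac{\eps\sqrt{sq/2}}\theta\le16\sqrt\gamma\,\sigma N .
\]
Hence $\|\xi\|\le3\cdot2^{23}\sqrt\gamma\le1$, which proves (c). \qed

\end{document}
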